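\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}

\renewcommand\Pr{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\tpi{\tilde\pi}
\newcommand\hpi{\hat\pi}
\newcommand\nx{\operatorname{next}}
\newcommand\cG{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Optimal Stable Matching with Evolving Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a market with $n$ agents on each side whose preference lists are
initially random and undergo $\alpha=\Theta(1)$ unannounced random adjacent
swaps per time-step. An algorithm may ask for one comparison per time-step and
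must keep a matching at all times. Kanade, Leonardos and Magniez showed how to
keep the number of blocking pairs at $O((\log n)^2)$. We give a deterministic
algorithm for which the expected number of blocking pairs is $(1+o(1))\alpha/n$.
In particular, its matching is exactly stable with probability $1-O(1/n)$. We
also prove that no algorithm does better, even in the leading constant.
\end{abstract}

\section{Introduction}

When an input keeps changing and can only be inspected a little at a time, some
of what an algorithm knows is always out of date. The algorithm has to decide
which facts are worth checking again. If it may choose among many correct
solutions, it can also look for one whose correctness rests on few facts that
are likely to change.

The \emph{evolving data model} of Anagnostopoulos, Kumar, Mahdian and
Upfal~\cite{AKMU11} makes this situation precise. The input undergoes small
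random changes that are not announced, and the scarce resource is the number of
queries per change. The model was introduced for sorting and selection, and was
then applied to graph problems~\cite{AKMUV12}. Sorting is by now well
understood: Besa Vial et al.~\cite{BDEGJ18} reached the optimal linear number of
inversions for one swap per query, and Giakkoupis, Kiwi and Los~\cite{GKL24} did
so for every constant rate.

Kanade, Leonardos and Magniez~\cite{KLM16} posed the stable matching problem in
this model. There are $2n$ preference lists, initially uniform and independent.
In every time-step the algorithm compares two entries of one list, and $\alpha$
random adjacent swaps take place. Their main theorem gives an algorithm that,
after $O(n^2\log n)$ steps, has $O((\log n)^2)$ blocking pairs in expectation
and with high probability. To our knowledge this bound has not been improved,
and no lower bound was known. Other work on changing preferences concerns a
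known input. It asks how to adapt a matching to reported
changes~\cite{BCKLN20}, or how to choose a matching that survives
perturbations~\cite{MV18,CSS19,BB24}.

In this work we determine the optimal expected number of blocking pairs
asymptotically. The model is that of~\cite{KLM16}, and the warm-up time has the
same order. Let $X_t$ be the number of blocking pairs at time-step $t$. Our
results are the following.

\begin{enumerate}[label=(\roman*)]
\item There is a deterministic algorithm, using polynomial time per step, such
that for every $t\ge 3n^2\log n$,
\[\Pr(X_t\ge1)\le\E[X_t]\le(1+o(1))\,\frac{\alpha}{n}\]
(Theorem~\ref{thm.main}).
\item The same algorithm satisfies $\Pr(X_t\ge k)\le n^{-k+o(1)}$ for every
fixed $k$ (Theorem~\ref{thm.main}). So the high-probability bound drops from
$O((\log n)^2)$ to $O(1)$.
\item Every algorithm, even a randomized one with unlimited computation, has
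$\Pr(X_t\ge1)\ge(1-o(1))\alpha/n$ for every $t\ge2\sqrt n$
(Theorem~\ref{thm.lower}).
\end{enumerate}

The improvement comes from the choice of stable matching. The algorithm
of~\cite{KLM16} repeatedly runs a version of the Gale--Shapley procedure, which
strongly favors the proposing side. We aim at a matching in which both sides get
partners of rank about $\sqrt n$. Only about $2\sqrt n$ adjacent swaps can
destroy such a matching, and we show that no stable matching has significantly
fewer. The algorithm spends almost all its queries watching for these swaps. The
few remaining queries suffice to have a replacement ready when one of them
occurs.

Several ingredients come from earlier work. The existence of such balanced
matchings, and the ``law of hyperbola'' behind it, are due to
Pittel~\cite{Pit92}. Our analysis of random instances follows his method, which
combines Knuth's integral formula~\cite{Knu97,Pit89} with
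rotations~\cite{IL86}. The computation of a most robust stable matching by a
minimum cut is due to Mai and Vazirani~\cite{MV18}. Boehmer and
Boehmer~\cite{BB24} experimentally compared proposer-optimal and
rank-minimizing stable matchings under random swaps. From~\cite{KLM16} we take
the background sorting process and the charging of blocking pairs to swaps.
Watching a small set of certificates is the principle of kinetic data
structures~\cite{BGH99}, and the word ``patrol'' is used for comparisons on a
drifting order in~\cite{AS26}.

\section{Preliminaries}

Throughout, $n$ is sufficiently large, $\log$ is to base $2$, and
$\lambda=\lceil(\log n)^2\rceil$. A quantity is \emph{negligible} if it is
$n^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.)
if its complement has negligible probability. Polynomially many such events hold
simultaneously w.o.p., as our bounds are uniform. All asymptotic estimates are
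uniform in the time-step $t$. We have not tried to optimize powers of $\lambda$.

\subsection{Stable Matching}

Let $A$ and $B$ be disjoint sets of $n$ agents each. A \emph{profile} $\pi$
gives each agent $z$ a ranking $\pi_z$ of the opposite side; $\pi_z(w)\in[n]$ is
the rank of $w$, and smaller is better. Matchings are perfect, and $M(z)$ is the
partner of $z$. A pair $(x,y)\in A\times B$ \emph{blocks} $M$ if
$\pi_x(y)<\pi_x(M(x))$ and $\pi_y(x)<\pi_y(M(y))$. A matching with no blocking
pair is \emph{stable}, and every profile has one~\cite{GS62}.

A \emph{comparison} $(z,\{v,w\})$ is the question of which of $v$ and $w$ is
preferred by $z$. Swapping two adjacent entries of a list \emph{reverses} one
comparison and leaves all others unchanged.

\begin{definition}
Let $M$ be stable in $\pi$. The comparison $(z,\{M(z),w\})$ is \emph{fragile} if
$\pi_z(w)=\pi_z(M(z))+1$ and $w$ prefers $z$ to $M(w)$. In this case we also call
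$z$ fragile. Let $f(M)$ be the number of fragile comparisons. Let $\Phi(\pi)$ be
the lexicographically first among the stable matchings that minimize $f$.
\end{definition}

An adjacent swap makes a stable matching unstable if and only if it reverses a
fragile comparison. The next lemma is the result of Mai and
Vazirani~\cite{MV18} for adjacent swaps, with forbidden pairs added. It is needed
only for the running time.

\begin{lemma}\label{lem.cut}
Given a profile and a set of forbidden pairs, one can decide in polynomial time
whether some stable matching avoids these pairs. If so, one can find the
lexicographically first minimizer of $f$ among such matchings.
\end{lemma}
\begin{proof}
We use the rotation poset~\cite{IL86,GI89}. It is computable in polynomial time,
and its downward closed sets correspond bijectively to the stable matchings $M$.
Consider a statement of the form ``$\pi_x(M(x))\ge i$'' with $x\in A$, or
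``$\pi_y(M(y))\le i$'' with $y\in B$. Each such statement is always true, always
false, or equivalent to the membership of one efficiently identifiable rotation
in the closed set.

Build a network on the rotations, a source \textsc{true} and a sink
\textsc{false}, and identify each statement with its node. An arc is cut when its
tail is true and its head is false. Add arcs of infinite capacity from every
rotation to its predecessors. For each forbidden pair $(x,y)$, add one from
``$\pi_x(M(x))\ge\pi_x(y)$'' to ``$\pi_x(M(x))\ge\pi_x(y)+1$''. The finite cuts
are then the stable matchings that avoid the forbidden pairs.

Let $y'$ immediately follow $y$ in the list of $x\in A$. By stability,
$(x,\{y,y'\})$ is fragile exactly when ``$\pi_x(M(x))\ge\pi_x(y)$'' holds and
``$\pi_{y'}(M(y'))\le\pi_{y'}(x)$'' fails. Let $x'$ immediately follow $x$ in
the list of $y\in B$. Then $(y,\{x,x'\})$ is fragile exactly when
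``$\pi_{x'}(M(x'))\ge\pi_{x'}(y)+1$'' holds and ``$\pi_y(M(y))\le\pi_y(x)-1$''
fails. With a unit arc for each of these conditions, the value of a finite cut is
$f(M)$. To get the lexicographically first minimizer, fix partners one at a time
by forbidding further pairs.
\end{proof}

\subsection{Model for evolving input}

The initial profile $\pi^0$ is uniformly random, as in the main theorem
of~\cite{KLM16}; see Remark~\ref{rem.start} for other initial profiles. In step
$t=1,2,\dots$, the algorithm queries one comparison, receives the answer
according to $\pi^{t-1}$, and outputs a matching $M_t$. Then $\alpha$ independent
\emph{evolution events} turn $\pi^{t-1}$ into $\pi^t$, where $\alpha\ge1$ is a
fixed integer. Each event picks one of the
\[N=2n(n-1)\]
pairs $(z,i)\in(A\cup B)\times[n-1]$ uniformly, and exchanges the entries of
ranks $i$ and $i+1$ in the list of $z$. We write $X_t$ for the number of pairs
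that block $M_t$ in $\pi^t$.

Two properties will be used repeatedly. Each $\pi^t$ is uniformly distributed.
Also, whatever the past, the next event reverses any given comparison with
probability at most $1/N$.

\subsection{Tail bound with dependent variables}

Besides the usual Chernoff bound, we use the following consequence of the union
bound.

\begin{lemma}\label{lem.tail}
Let $Y_1,\dots,Y_m$ be Boolean random variables with
$\Pr(Y_i=1\text{ for all }i\in I)\le p^{|I|}$ for every $I\subseteq[m]$. Then
$\Pr(\sum_iY_i\ge k)\le\binom mk p^k\le(mp)^k$ for every integer $k\ge1$. If
$k\ge\max\{6mp,\lambda\}$, this probability is at most
$(emp/k)^k\le2^{-\lambda}$, which is negligible.
\end{lemma}

The hypothesis holds if each $Y_i$ equals $1$ with probability at most $p$ given
the earlier ones. It also holds for sampling without replacement, with $p$ the
initial fraction of successes.

\subsection{Sorting evolving permutations}

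We need only a rough picture of the lists. A \emph{pass} runs mergesort on the
$2n$ lists one after another, padding each run to exactly $n\lceil\log n\rceil$
queries. Its output is a profile $\tpi$, which we call a \emph{sketch}. Put
$\Delta=4\lambda^3$. A profile $\rho$ \emph{fits} $\tpi$ if
\[\tpi_z(w)+\Delta<\tpi_z(v)\quad\Longrightarrow\quad\rho_z(w)<\rho_z(v)
\qquad\text{for all }z,v,w.\]
Counting the entries that must precede or follow $w$ shows that in this case
\begin{equation}\label{eq.close}
|\rho_z(w)-\tpi_z(w)|\le\Delta\qquad\text{for all }z,w.
\end{equation}

\begin{lemma}\label{lem.sort}
Suppose that passes are run on a fixed schedule, with consecutive queries at most
$\lambda$ steps apart. Let $J$ be a fixed interval of at most $3n^2\lambda^2$
steps. W.o.p., every profile that occurs during $J$, including between two events
of one step, fits the sketch of every pass contained in $J$.
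\end{lemma}
\begin{proof}
One run of mergesort lasts at most $n\lambda^2$ steps, and each event falls in
the list being sorted with probability $1/(2n)$. By Lemma~\ref{lem.tail}, w.o.p.\
fewer than $\lambda^3$ events do so. Cut the list between ranks $i$ and $i+1$
whenever none of these events picked $i$. This gives blocks of at most
$\lambda^3$ entries, and no entry leaves its block during the run. Comparisons
between different blocks are therefore answered in block order. When two
sequences in block order are merged, the entry output next always lies in the
first block that still has entries left. By induction the output of mergesort is
in block order. So every entry is placed within $\lambda^3$ of its true rank at
the end of the run.

An event moves a given entry of a given list with probability at most $2/N$.
Hence w.o.p.\ no entry moves more than $\lambda^3$ times during $J$. All true
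ranks during $J$ are then within $2\lambda^3=\Delta/2$ of the ranks in the
sketch, which implies the claim.
\end{proof}

\section{Two static facts}

This section concerns a single uniformly random profile. We first find the least
number of fragile comparisons that a stable matching can have. We then show that,
once a sketch is known, $\sqrt n\,(\log n)^{O(1)}$ comparisons determine the
matching $\Phi(\pi)$.

\subsection{The least fragile stable matching}

Following~\cite{Pit89}, generate the profile from independent \emph{scores}
$U_z(w)$, uniform in $[0,1]$, where $z$ prefers smaller scores. For a matching
$M$ let
\[a_z=U_z(M(z)),\qquad s_A=\sum_{x\in A}a_x,\qquad s_B=\sum_{y\in B}a_y.\]
We will see that a stable matching has $s_As_B\approx n$ and, when neither sum
is much larger than $\sqrt n$, $f(M)\approx s_A+s_B$. The minimum of $f$ should
thus be about $2\sqrt n$. The first relation is Pittel's law of
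hyperbola~\cite{Pit92}. We need it for scores, together with two side conditions,
so we include a proof.

\begin{definition}
A matching is \emph{regular} if the following hold, the last two for both
$C=A$ and $C=B$.
\begin{enumerate}[label=(R\arabic*)]
\item $|s_As_B-n|\le n^{2/3}$.
\item $a_z\le\lambda s_C/n$ for every $z\in C$.
\item At most $3n^{3/4}$ agents $z\in C$ have $a_z<n^{-5/4}s_C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.regular}
The expected number of stable matchings is $O(n^2)$, and w.o.p.\ all of them are
regular.
\end{lemma}
\begin{proof}
Fix a matching and number its pairs $1,\dots,n$. In this proof write $a_i$ and
$b_i$ for the two scores within pair $i$. Put $s=\sum a_i$, $u=\sum b_i$,
$\gamma=su$, $p=a/s$ and $q=b/u$. Given $a$ and $b$, the matching is stable with
probability
\[\prod_{i\ne j}(1-a_ib_j)\le e^{-\gamma}\prod_ie^{a_ib_i}
\le e^{-\gamma}\prod_i(1+7\gamma p_iq_i)^{1/2},\]
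since $e^{2\xi}\le1+7\xi$ for $\xi\in[0,1]$. Let $\mu$ be the uniform probability
measure on the simplex $\{p\ge0:\sum p_i=1\}$. Then
\[da\,db=\frac{s^{n-1}u^{n-1}}{(n-1)!^2}\,ds\,du\,d\mu(p)\,d\mu(q)
=\frac{\gamma^{n-1}}{(n-1)!^2}\,\frac{ds}{s}\,d\gamma\,d\mu(p)\,d\mu(q).\]
As $s,u\le n$, the variable $s$ lies in $[\gamma/n,n]$, so $ds/s$ integrates to
at most $n^2/\gamma$.

Let $\Omega$ be a set of triples $(\gamma,p,q)$. Summing over the $n!$ matchings,
the expected number of stable matchings whose triple lies in $\Omega$ is at most
\[n\,\E[\mathbf 1_\Omega Z],\qquad\text{where }
Z=\frac{n^2}{\Gamma}\prod_i(1+7\Gamma p_iq_i)^{1/2}.\]
Here $\Gamma,p,q$ are independent, $\Gamma$ has density
$\gamma^{n-1}e^{-\gamma}/(n-1)!$, and $p,q$ have law $\mu$. For $I\subseteq[n]$
we have $\E\prod_{i\in I}p_i=(n-1)!/(n-1+|I|)!\le n^{-|I|}$. Expanding the
product in $Z^2$ gives
\[\E[Z^2]\le n^4\,\E\bigl[\Gamma^{-2}(1+7\Gamma/n^2)^n\bigr]
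\le n^4\,\E\bigl[\Gamma^{-2}e^{7\Gamma/n}\bigr]
=\frac{n^4(1-7/n)^{-(n-2)}}{(n-1)(n-2)}=O(n^2).\]
By the Cauchy--Schwarz inequality, the expected number in question is at most
$O(n^2)\Pr(\Omega)^{1/2}$. Taking $\Omega$ to be the whole space proves the first
assertion.

Regularity depends only on the triple, so it remains to show that $(\Gamma,p,q)$
is regular w.o.p. Condition (R1) holds w.o.p.\ because $\Gamma$ is a sum of $n$
independent standard exponentials. For (R2), we have
$\Pr(p_i>\lambda/n)=(1-\lambda/n)^{n-1}\le e^{-\lambda/2}$. For (R3), write
$p_i=E_i/\sum_jE_j$ with independent standard exponentials $E_i$. W.o.p.\
$\sum_jE_j\le2n$, and then $p_i<n^{-5/4}$ implies $E_i<2n^{-1/4}$. The number of
such $i$ is binomial with mean at most $2n^{3/4}$, so w.o.p.\ it is at most
$3n^{3/4}$. The same applies to $q$.
\end{proof}

The next lemma counts fragile agents. It also shows that one can move through the
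set of stable matchings in small steps. Put $\delta=n^{-1/5}$ and
$r=\lceil n^{4/5}\rceil$.

\begin{lemma}\label{lem.local}
W.o.p., every regular stable matching $M$ with $s_A\le4\sqrt n$ has the following
properties, and likewise with $A$ and $B$ exchanged.
\begin{enumerate}[label=(\alph*)]
\item The number of fragile agents in $A$ lies between $(1-3\delta)s_B$ and
$(1+3\delta)s_B$.
\item Some stable matching $M'$ has a strictly larger value of $s_A$ and differs
from $M$ on at most $2r$ agents of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $M$. Condition on scores $(a_z)$ that make $M$ regular with $s_A\le4\sqrt n$,
and on $M$ being stable. We show that (a) and (b) fail with negligible
conditional probability, uniformly in these scores. By Lemma~\ref{lem.regular},
the expected number of offending matchings is then negligible.

Under the conditioning, the points $(U_x(y),U_y(x))$ with $y\ne M(x)$ are
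independent. Each is uniform on $[0,1]^2\setminus([0,a_x)\times[0,a_y))$. By
regularity, $s_B\ge\sqrt n/5$ and $a_x\le\eta:=4\lambda/\sqrt n$ for all $x\in A$.

(a) Fix $x\in A$, and let $J$ be the set of agents that $x$ ranks below $M(x)$.
Each $y\ne M(x)$ belongs to $J$ independently, with probability
$(1-a_x)/(1-a_xa_y)\ge1-\eta$. Given $J$, the points with $y\in J$ are
independent and uniform on $(a_x,1]\times[0,1]$. So the successor of $M(x)$ is
uniform in $J$, and if it is $y$, then $y$ prefers $x$ to $M(y)$ with probability
$a_y$. The probability that a given $y$ is the successor is at least
$(1-\eta)/n$. It is at most
$\E[1/(1+\mathrm{Bin}(n-2,1-\eta))]\le1/((n-1)(1-\eta))$. Therefore
\[\frac{(1-\eta)(s_B-1)}{n}\le\Pr(x\text{ is fragile})
\le\frac{s_B}{(n-1)(1-\eta)}.\]
These events are independent for different $x\in A$, and the expected number of
them that occur lies between $(1-\delta)s_B$ and $(1+\delta)s_B$. By the Chernoff
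bound, (a) fails with probability $\exp(-\Omega(\delta^2s_B))=\exp(-\Omega(n^{1/10}))$.

(b) For $x\in A$, let $\nx(x)$ be the favorite of $x$ among the agents $y$ that
prefer $x$ to $M(y)$, if there are any. These variables are independent for
different $x$. For $y\ne M(x)$ and $0<h\le1/2$, consider the event that
$U_y(x)<a_y$ and $U_x(y)\le a_x+h$. Its probability is $a_yh/(1-a_xa_y)$, which
lies between $a_yh$ and $2a_yh$, and these events are independent for different
$y$. Taking $h=1/2$ shows that $\nx(x)$ is undefined with probability at most
$e^{-(s_B-1)/2}$, which is negligible. Now take $h=1/(4s_B)$. If the event occurs
for $y$ and for no other agent, then $\nx(x)=y$. Hence
\begin{equation}\label{eq.next}
\Pr(\nx(x)=y)\ge a_yh(1-2hs_B)=\frac{a_y}{8s_B}\qquad(y\ne M(x)).
\end{equation}

Start from a fixed $x_0\in A$ and set $x_{i+1}=M(\nx(x_i))$, until an agent is
repeated or $\nx$ is undefined. Suppose that $x_0,\dots,x_i$ are distinct and
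$i\ge r$. By (R3), at least $r/2$ of the partners of $x_0,\dots,x_{i-1}$ have
$a_y\ge n^{-5/4}s_B$. The value $\nx(x_i)$ is independent of the walk so far. So
by~\eqref{eq.next}, the next step closes a cycle with probability at least
$rn^{-5/4}/16$. The walk thus visits more than $2r$ agents with probability at
most $\exp(-r^2n^{-5/4}/16)\le\exp(-n^{7/20}/16)$. W.o.p.\ it finds a cycle $C$
of at most $2r$ agents.

Define $M'(x)=\nx(x)$ for $x\in C$, and $M'(x)=M(x)$ for the other $x\in A$. This
is a matching; it is the result of eliminating a rotation~\cite{IL86}. No agent
of $B$ is worse off in $M'$. By the stability of $M$, every agent of $C$ is worse
off, so $s_A$ increases. To see that $M'$ is stable, suppose that $y$ prefers $x$
to $M'(y)$, and hence to $M(y)$. If $x\notin C$, then $x$ prefers $M'(x)=M(x)$ to
$y$ because $M$ is stable. If $x\in C$, then $x$ prefers $M'(x)$ to $y$ by the
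definition of $\nx$.
\end{proof}

Call a profile $\pi$ \emph{typical} if $M=\Phi(\pi)$ satisfies
\[|f(M)-2\sqrt n|\le n^{1/3}\qquad\text{and}\qquad
\pi_z(M(z))\le8\lambda\sqrt n\quad\text{for all }z\in A\cup B.\]

\begin{theorem}\label{thm.typical}
A uniformly random profile is typical w.o.p.
\end{theorem}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem.regular} and~\ref{lem.local}. Assume
also that each agent gives a score of at most $4\lambda/\sqrt n$ to at most
$8\lambda\sqrt n$ agents; this holds w.o.p.\ by the Chernoff bound.

We first bound the minimum of $f$ from above. A stable matching exists, so by
symmetry we may suppose that some stable matching has $s_A\le s_B$. Among these
choose $M$ with $s_A$ largest. By (R1), $s_A\le2\sqrt n$, so
Lemma~\ref{lem.local}(b) gives a stable matching $M'$ whose sums $s_A',s_B'$
satisfy $s_A'>s_A$. By the choice of $M$ we have $s_A'>s_B'$, and hence
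$s_A'\ge(n-n^{2/3})^{1/2}$. Condition (R2) for $M'$ gives
$s_A'-s_A\le2r\lambda s_A'/n$. Therefore $s_A\ge(1-O(\lambda\delta))\sqrt n$, and
(R1) yields $s_A\le s_B\le(1+O(\lambda\delta))\sqrt n$.
Lemma~\ref{lem.local}(a), applied to both sides, now gives
\[f(M)\le(1+3\delta)(s_A+s_B)\le2\sqrt n+O(\lambda n^{3/10})\le2\sqrt n+n^{1/3}.\]

Next let $M=\Phi(\pi)$, and suppose by symmetry that $s_A\le s_B$. Again
$s_A\le2\sqrt n$, so $(1-3\delta)s_B\le f(M)\le3\sqrt n$ and $s_B\le4\sqrt n$.
Lemma~\ref{lem.local}(a) thus applies to both sides, and
\[f(M)\ge(1-3\delta)(s_A+s_B)\ge2(1-3\delta)\sqrt{s_As_B}\ge2\sqrt n-n^{1/3}.\]
Finally, (R2) gives $a_z\le4\lambda/\sqrt n$ for all $z$, which implies the bound
on the ranks.
\end{proof}

\subsection{A short list of comparisons}

Put $L=\lceil10\lambda\sqrt n\rceil$ and $K=\lceil\lambda^{14}\sqrt n\rceil$. If
we consider only partners of rank $O(L)$, then each agent has polylogarithmically
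many options. These are usually so far apart in its list that a sketch orders
them correctly. The next definition collects the exceptions.

\begin{definition}
Fix a sketch $\tpi$.
\begin{enumerate}
\item A matching $M$ is \emph{short} if $\tpi_z(M(z))\le L$ for all $z$.
\item Agents $z$ and $w$ are \emph{neighbors} if $\tpi_z(w)\le2L$ and
$\tpi_w(z)\le2L$.
\item A neighbor $w$ of $z$ is \emph{crowded} for $z$ if another neighbor $w'$ of
$z$ has $|\tpi_z(w)-\tpi_z(w')|\le3\Delta$.
\item The \emph{watch list} $W(\tpi)$ consists of the comparisons $(z,\{v,w\})$
in which $w$ is crowded for $z$ and $|\tpi_z(v)-\tpi_z(w)|\le3\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.watch}
Let $\rho$ and $\rho'$ fit $\tpi$, and let $M$ be short.
\begin{enumerate}[label=(\alph*)]
\item If a pair blocks $M$ in $\rho'$ but not in $\rho$, then its members can be
named $z,w$ so that $(z,\{M(z),w\})$ lies in $W(\tpi)$ and $\rho,\rho'$ disagree
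on it.
\item If $\rho$ and $\rho'$ agree on $W(\tpi)$, then $M$ is stable in $\rho$ if
and only if it is stable in $\rho'$. In that case it has the same fragile
comparisons in both.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho$ and $\rho'$ disagree on $(z,\{v,w\})$, then
$|\tpi_z(v)-\tpi_z(w)|\le\Delta$, as both fit $\tpi$. Consequently:
\begin{itemize}
\item[$(*)$] if $\rho,\rho'$ disagree on $(z,\{v,w\})$, and either $w$ is crowded
for $z$ or both $v,w$ are neighbors of $z$, then this comparison lies in
$W(\tpi)$.
\end{itemize}
Also, partners in $M$ are neighbors.

(a) Let $\{z,w\}$ block $M$ in $\rho'$. By~\eqref{eq.close}, both $\tpi_z(w)$ and
$\tpi_w(z)$ are at most $L+2\Delta\le2L$, so $z$ and $w$ are neighbors. The pair
does not block in $\rho$, so the profiles disagree on $(z,\{M(z),w\})$ or on
$(w,\{M(w),z\})$. Now apply $(*)$.

(b) The assertion about stability follows from (a). Let $(z,\{M(z),w\})$ be
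fragile in $\rho$. By~\eqref{eq.close}, $\tpi_z(w)\le L+2\Delta+1$ and
$\tpi_w(z)\le L+2\Delta$, so $z$ and $w$ are neighbors. By $(*)$, $w$ prefers $z$
to $M(w)$ in $\rho'$ too. Moreover $|\tpi_z(w)-\tpi_z(M(z))|\le2\Delta+1$, so $w$
and $M(z)$ are both crowded for $z$. By $(*)$, the profiles agree on every
comparison in the list of $z$ that involves either of them. Each of the two
therefore has the same rank in $\rho_z$ and $\rho'_z$, and the comparison is
fragile in $\rho'$. The converse is symmetric.
\end{proof}

A sketch depends on the history of the process in a complicated way. We therefore
bound its watch list in terms of the true profile alone.

\begin{lemma}\label{lem.size}
To each profile $\pi$ one can assign a set $R(\pi)$ of comparisons that contains
$W(\tpi)$ for every sketch $\tpi$ that $\pi$ fits, in such a way that
$|R(\pi)|\le K$ w.o.p.\ for uniform $\pi$.
\end{lemma}
\begin{proof}
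Call $w$ a \emph{candidate} of $z$ if $\pi_z(w)\le3L$ and $\pi_w(z)\le3L$. Call
$z$ \emph{congested} if two of its candidates have ranks in $\pi_z$ that differ
by at most $5\Delta$. Let $R(\pi)$ consist of all $(z,\{v,w\})$ such that $z$ is
congested, $w$ is a candidate of $z$, and $|\pi_z(v)-\pi_z(w)|\le5\Delta$. The
containment follows from~\eqref{eq.close}.

For $x\in A$ let $Y_x=\{y:\pi_y(x)\le3L\}$. Its size is binomial with mean $3L$,
so w.o.p.\ $|Y_x|\le4L$ for all $x$. Condition on lists for $B$ with this
property. The lists of $A$ remain independent and uniform, and each position in
the list of $x$ holds a member of $Y_x$ with probability at most $4L/n$. Since
$12L^2/n=O(\lambda^2)$, Lemma~\ref{lem.tail} shows that w.o.p.\ every $x$ has at
most $\lambda^3$ candidates. A union bound over pairs of positions shows that $x$
is congested with probability at most
\[3L\cdot5\Delta\cdot(4L/n)^2=O(\lambda^6/\sqrt n).\]
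These events are independent, so w.o.p.\ at most $\lambda^7\sqrt n$ agents of $A$
are congested. The same holds for $B$. Hence w.o.p.\
$|R(\pi)|\le2\lambda^7\sqrt n\cdot\lambda^3\cdot10\Delta\le K$.
\end{proof}

\section{General Case: Optimal algorithm}

The algorithm devotes its first $T_0=2n^2\lceil\log n\rceil$ steps to one pass.
From then on it interleaves three processes, as shown in
Algorithm~\ref{alg.main}. For every comparison it keeps a \emph{record}, namely
the most recent answer obtained by any of the processes.

The \emph{sorting process} gets one step in $\lambda$ and runs passes one after
another. A new pass starts at most $P=n^2\lambda^2$ steps after the previous one
started.

The \emph{scanning process} also gets one step in $\lambda$. It runs
\emph{scans}, each made of $K$ of its steps, so that a new scan starts every
$S=\lambda K$ steps. A scan takes the latest sketch available at its start and
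queries every comparison on the watch list of that sketch. It idles when the list
is exhausted, and it ignores all entries after the first $K$. The \emph{active
sketch} is the one used by the last completed scan.

The \emph{patrol} gets all other steps. It cycles through a list $Q$, which holds
the comparisons believed to be fragile for the current output. The entries of $Q$
are numbered from $0$, and the patrol idles if $Q$ is empty.

\begin{algorithm}[ht]
\caption{\label{alg.main}:~~Interleaving sorting, scanning and patrolling\strut}
\begin{algorithmic}[1]
\State $M\gets$ an arbitrary matching; $Q\gets$ the empty list; $c\gets0$
\State Run one pass during steps $1,\dots,T_0$, with output $M$
\For{$t=T_0+1,T_0+2,\dots$}
  \If{$t\equiv0\pmod\lambda$} make the next query of the sorting process
  \ElsIf{$t\equiv1\pmod\lambda$} make the next query of the scanning process
  \Else{} $c\gets c+1$; query entry number $c\bmod|Q|$ of $Q$
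  \EndIf
  \State Record the answer
  \If{there is an active sketch $\tpi$}
    \State Look for a profile $\hpi$ that fits $\tpi$ and agrees with the records on $W(\tpi)$
    \If{$\hpi$ is found and has a short stable matching}
      \Comment{The update \emph{succeeds}}
      \State $M\gets$ the lexicographically first minimizer of $f$ among these matchings
      \State $Q\gets$ the fragile comparisons of $M$ in $\hpi$, in lexicographic order
    \EndIf
  \EndIf
  \State Output $M_t=M$
\EndFor
\end{algorithmic}
\end{algorithm}

Finding $\hpi$ amounts to one topological sort per agent, and $M$ is found by
Lemma~\ref{lem.cut}. So each step takes polynomial time.

The idea of the analysis is as follows. The output depends only on a sketch and
on at most $K$ records, none of them more than $2S$ steps old. The probability
that two of these comparisons were reversed so recently is $n^{-2+o(1)}$. If just
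one was, the output can be unstable only when that comparison is fragile and the
patrol has not yet come back to it. There are about $2\sqrt n$ fragile
comparisons. On average each was last visited about $\sqrt n$ steps ago, and each
is reversed at rate about $\alpha/(2n^2)$. The product of these three numbers is
$\alpha/n$.

For the proof, fix a constant integer $k\ge2$ and a step $t\ge3n^2\log n$. Put
$t_0=t-2kS$, so that $t_0>T_0$, and let $R=R(\pi^{t_0})$. We refer to the steps
in $(t_0,t]$ as the \emph{window}. Let $\cG$ be the event that
\begin{itemize}
\item the profiles $\pi^{t_0},\dots,\pi^t$ are typical and $|R|\le K$, and
\item every profile that occurs from $\pi^{t_0}$ to $\pi^t$, including the
intermediate ones, fits every sketch that is active at a step in $[t_0+2S,t]$.
\end{itemize}
At a step $\tau\in[t_0+2S,t]$, the last completed scan started after step
$\tau-2S$. The pass that produced its sketch therefore started after step
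$t_0-2P\ge t-3P$. By Theorem~\ref{thm.typical} and Lemmas~\ref{lem.size}
and~\ref{lem.sort}, the event $\cG$ holds w.o.p.

On $\cG$, the active watch list at such a step $\tau$ is a subset of $R$. In
particular it was scanned completely, and so
\begin{equation}\label{eq.fresh}
\text{all records on the active watch list at step $\tau$ were made in }
(\tau-2S,\tau].
\end{equation}

\begin{definition}
An evolution event in the window is \emph{relevant} if it reverses a comparison
in $R$.
\end{definition}

The set $R$ is determined at time $t_0$. If $|R|\le K$, each event in the window
is relevant with probability at most $K/N$, whatever the past. By
Lemma~\ref{lem.tail},
\begin{equation}\label{eq.relevant}
\Pr(\cG\text{ holds and at least $k$ events are relevant})
\le\Bigl(\frac{2\alpha kSK}{N}\Bigr)^k=O\bigl((\lambda^{29}/n)^k\bigr).
\end{equation}

The first claim says that correct records lead to a matching that depends on the
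true profile only, and not on the sketch or on the choice of $\hpi$. Thus a
change of sketch does not disturb the patrol.

\begin{claim}\label{claim.update}
Assume $\cG$, and let $\tau\in[t_0+2S,t]$ and $\sigma\in[t_0,t]$. Suppose that the
records on the active watch list at step $\tau$ agree with $\pi^\sigma$. Then the
update at step $\tau$ succeeds, $M_\tau=\Phi(\pi^\sigma)$, and $Q$ is the list of
fragile comparisons of this matching in $\pi^\sigma$.
\end{claim}
\begin{proof}
The profile $\pi^\sigma$ is a possible choice for $\hpi$, so some $\hpi$ is found.
It agrees with $\pi^\sigma$ on the watch list. By Lemma~\ref{lem.watch}(b), the
two profiles have the same short stable matchings, with the same fragile
comparisons. The matching $\Phi(\pi^\sigma)$ is short, because $\pi^\sigma$ is
typical and $8\lambda\sqrt n+\Delta\le L$. It is the first minimizer of $f$ among
all stable matchings of $\pi^\sigma$, and hence also among the short ones.
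\end{proof}

\begin{claim}\label{claim.few}
If $\cG$ holds and fewer than $k$ events are relevant, then $X_t<k$.
\end{claim}
\begin{proof}
Split the window into $k$ intervals of $2S$ steps. One of them contains no
relevant event; let $\tau$ be its last step. By~\eqref{eq.fresh}, the records on
the active watch list at step $\tau$ agree with $\pi^\tau$. By
Claim~\ref{claim.update}, the update at step $\tau$ succeeds.

Let $\tau'\in[\tau,t]$ be the last step up to $t$ with a successful update, and
let $\tpi$ and $\hpi$ be the profiles used there. Then $M_t=M_{\tau'}$ is short
for $\tpi$ and stable in $\hpi$. By Lemma~\ref{lem.watch}(a), each pair that
blocks $M_t$ in $\pi^t$ yields a comparison $(z,\{M_t(z),w\})\in W(\tpi)$ on
which $\hpi$ and $\pi^t$ disagree. This comparison determines the pair $\{z,w\}$.
By~\eqref{eq.fresh}, its value in $\hpi$ was observed in the window, so a
relevant event has reversed it. Distinct blocking pairs are thus charged to
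distinct relevant events.
\end{proof}

It remains to treat the case of one relevant event precisely. Suppose that
$\pi^{t_0}$ is typical. Let $M^*=\Phi(\pi^{t_0})$, let $Q^*$ be its list of
fragile comparisons in $\pi^{t_0}$, and let $m=|Q^*|=(2+o(1))\sqrt n$. Let
$t_1>t_2>\dots>t_m$ be the last $m$ patrol steps up to and including $t$. Any
$\ell$ consecutive steps include at least $\ell(1-2/\lambda)-2$ patrol steps, so
\begin{equation}\label{eq.age}
t-t_j+1\le\frac{j+2}{1-2/\lambda}\qquad(1\le j\le m).
\end{equation}
In particular $t_m>t-S$. Let $e_j$ be the comparison that the patrol would query
at step $t_j$ if its list were $Q^*$. Then $e_1,\dots,e_m$ enumerate $Q^*$. Both
$t_j$ and $e_j$ are determined by $t$ and $\pi^{t_0}$.

\begin{claim}\label{claim.one}
Suppose that $\cG$ holds, that at most one event is relevant, and that $X_t\ge1$.
Then, for some $j$, an event at a step in $[t_j,t]$ reverses $e_j$.
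\end{claim}
\begin{proof}
Since $M_t$ is unstable in $\pi^t$, Claim~\ref{claim.update} shows that some
comparison $e$ on the active watch list at step $t$ has a record that disagrees
with $\pi^t$. By~\eqref{eq.fresh}, the record was made in the window. So there is
a relevant event, say at step $\tau^*$, and it reverses $e$. Furthermore, $e$ is
not queried at any step in $(\tau^*,t]$.

It follows that every answer obtained in the window to a comparison in $R$ agrees
with $\pi^{t_0}$. By~\eqref{eq.fresh} and Claim~\ref{claim.update}, we have
$M=M^*$ and $Q=Q^*$ after every step in $[t_0+2S,t]$. As $t_0+2S\le t-S$, the
patrol really does query $e_j$ at step $t_j$, for every $j$.

Let $\rho$ and $\rho'$ be the profiles just before and just after the relevant
event. On $R$, the first agrees with $\pi^{t_0}$ and the second with $\pi^t$.
Apply Lemma~\ref{lem.watch}(b) with the sketch active at step $t$. It shows that
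$M^*$ is stable in $\rho$, with fragile comparisons $Q^*$, and that $M^*$ is
unstable in $\rho'$. Hence $e=e_j$ for some $j$. This comparison is queried at
step $t_j$ but not after step $\tau^*$, so $\tau^*\ge t_j$.
\end{proof}

\begin{theorem}\label{thm.main}
Let the initial profile be uniformly random. At every step $t\ge3n^2\log n$,
Algorithm~\ref{alg.main} satisfies
\[\Pr(X_t\ge1)\le\E[X_t]\le(1+o(1))\,\frac{\alpha}{n}.\]
Moreover, $\Pr(X_t\ge k)\le n^{-k+o(1)}$ for every fixed integer $k\ge1$.
\end{theorem}
\begin{proof}
For $k\ge2$, the tail bound follows from Claim~\ref{claim.few},
from~\eqref{eq.relevant}, and from the fact that $\cG$ holds w.o.p.

Now use the window with $k=2$. Condition on any typical $\pi^{t_0}$, but not on
$\cG$. Each later event reverses $e_j$ with probability at most $1/N$.
By~\eqref{eq.age}, the conclusion of Claim~\ref{claim.one} therefore holds with
probability at most
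\[\sum_{j=1}^m\frac{\alpha(t-t_j+1)}{N}
\le(1+o(1))\,\frac{\alpha m^2}{2N}=(1+o(1))\,\frac{\alpha}{n}.\]
Adding the negligible probability that $\cG$ fails and the bound
\eqref{eq.relevant} for two relevant events, we get
$\Pr(X_t\ge1)\le(1+o(1))\alpha/n$. This also covers the tail bound for $k=1$.
Finally, $X_t\le n^2$ always, so
\[\E[X_t]\le\Pr(X_t\ge1)+2\,\Pr(X_t\ge2)+n^2\,\Pr(X_t\ge4)
\le(1+o(1))\,\frac{\alpha}{n}+n^{-2+o(1)}.\qedhere\]
\end{proof}

\section{A matching lower bound}

Theorem~\ref{thm.typical} says that every stable matching has at least about
$2\sqrt n$ fragile comparisons. With one query per step, they cannot all have
been checked very recently. The proof must also account for the fact that the
algorithm chooses its queries and its output adaptively. We do this by comparing
the real execution with one in which the profile stops evolving.

\begin{theorem}\label{thm.lower}
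Let the initial profile be uniformly random. For every algorithm, possibly
randomized, and every step $t\ge2\sqrt n$,
\[\E[X_t]\ge\Pr(X_t\ge1)\ge(1-o(1))\,\frac{\alpha}{n}.\]
\end{theorem}
\begin{proof}
Let $m=\lfloor2\sqrt n-n^{1/3}\rfloor$ and $t_0=t-m$. Condition on all random
choices of the algorithm and on the whole history up to $\pi=\pi^{t_0}$. By
Theorem~\ref{thm.typical} we may assume that $\pi$ is typical. The $\alpha m$
events of the last $m$ steps remain independent and uniform; below we speak only
of these events.

In the \emph{frozen execution}, the queries of these $m$ steps are all answered
according to $\pi$. Let $q_1,\dots,q_m$ be its queries and let $M$ be its output
at step $t$. These are fixed by the conditioning. If no $q_i$ is reversed before
the step at which the frozen execution asks it, then by induction the real
execution coincides with the frozen one, and $M_t=M$.

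Suppose first that some pair $(x,y)$ blocks $M$ in $\pi$. With probability at
least $1-\alpha m(m/N+1/n)=1-o(1)$, no event reverses any $q_i$ or touches the
list of $x$ or $y$. In that case $X_t\ge1$, which is more than we need.

Suppose now that $M$ is stable in $\pi$. As $\pi$ is typical, we can choose a set
$F$ of $m$ fragile comparisons of $M$. For $e\in F$, let $d(e)=t-\tau+1$ if the
frozen execution last asks $e$ at step $\tau>t_0$, and let $d(e)=m$ if $e$ is not
among the $q_i$. The comparisons that are asked have distinct values of $d$, so
\[\sum_{e\in F}d(e)\ge1+2+\dots+m\ge m^2/2.\]
Let $e=(z,\{M(z),w\})\in F$, and let $\nu$ be one of the $\alpha d(e)$ events of
the last $d(e)$ steps. Define $\mathcal E(e,\nu)$ by two requirements:
\begin{itemize}
\item the event $\nu$ picks the pair $(z,\pi_z(M(z)))$;
\item no other event touches the list of $z$ or $w$, or reverses a comparison in
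$F\cup\{q_1,\dots,q_m\}$.
\end{itemize}
Revealing the events in order gives
\[\Pr(\mathcal E(e,\nu))\ge\frac1N\Bigl(1-\frac1n-\frac{2m}{N}\Bigr)^{\alpha m}
=\frac{1-o(1)}{N}.\]
On $\mathcal E(e,\nu)$, the event $\nu$ reverses $e$, and this is the only
reversal within $F\cup\{q_1,\dots,q_m\}$. Hence the sets $\mathcal E(e,\nu)$ are
pairwise disjoint. The reversal comes after all frozen queries of $e$, so
$M_t=M$. Moreover $\{z,w\}$ blocks $M$ in $\pi^t$. We conclude that
\[\Pr(X_t\ge1)\ge\frac{1-o(1)}{N}\sum_{e\in F}\alpha\,d(e)
\ge(1-o(1))\,\frac{\alpha m^2}{2N}=(1-o(1))\,\frac{\alpha}{n}.\qedhere\]
\end{proof}

\begin{remark}\label{rem.start}
We used the initial distribution only to know that each single profile $\pi^\tau$
satisfies Theorem~\ref{thm.typical} and Lemma~\ref{lem.size} w.o.p. The walk on
one list has spectral gap $\Omega(n^{-3})$ (see~\cite{Wil04}). So the walk on
profiles, which is symmetric and has period two, has gap $\Omega(n^{-4})$. There
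are $e^{O(n^2\log n)}$ profiles. Hence, from any start, after $n^7$ or more events
no profile has more than three times its uniform probability.
Theorems~\ref{thm.main} and~\ref{thm.lower} therefore hold for every initial
profile once $t\ge2n^7$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS26} F.~Alpay and L.~Sarioglu. Comparison patrols on drifting orders:
certified rank maintenance, evolving planar maxima, and selection under drifting
fitness. arXiv:2606.15022, 2026.

\bibitem{AKMU11} A.~Anagnostopoulos, R.~Kumar, M.~Mahdian, and E.~Upfal. Sorting
and selection on dynamic data. \emph{Theoretical Computer Science},
412(24):2564--2576, 2011.

\bibitem{AKMUV12} A.~Anagnostopoulos, R.~Kumar, M.~Mahdian, E.~Upfal, and
F.~Vandin. Algorithms on evolving graphs. In \emph{Proc.\ ITCS}, 2012.

\bibitem{BGH99} J.~Basch, L.~J. Guibas, and J.~Hershberger. Data structures for
mobile data. \emph{Journal of Algorithms}, 31(1):1--28, 1999.

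\bibitem{BDEGJ18} J.~J. Besa Vial, W.~E. Devanny, D.~Eppstein, M.~T. Goodrich,
and T.~Johnson. Optimally sorting evolving data. In \emph{Proc.\ ICALP}, 2018.

\bibitem{BB24} K.~Boehmer and N.~Boehmer. Worst- and average-case robustness of
stable matchings: (counting) complexity and experiments. arXiv:2408.09160, 2024.

\bibitem{BCKLN20} R.~Bredereck, J.~Chen, D.~Knop, J.~Luo, and R.~Niedermeier.
Adapting stable matchings to evolving preferences. arXiv:1907.01375, 2019.

\bibitem{CSS19} J.~Chen, P.~Skowron, and M.~Sorge. Matchings under preferences:
strength of stability and trade-offs. arXiv:1902.10535, 2019.

\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of
marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{GKL24} G.~Giakkoupis, M.~Kiwi, and D.~Los. Naively sorting evolving data
is optimal and robust. In \emph{Proc.\ FOCS}, 2024. arXiv:2404.08162.

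\bibitem{GI89} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem:
Structure and Algorithms}. MIT Press, 1989.

\bibitem{IL86} R.~W. Irving and P.~Leather. The complexity of counting stable
marriages. \emph{SIAM Journal on Computing}, 15(3):655--667, 1986.

\bibitem{KLM16} V.~Kanade, N.~Leonardos, and F.~Magniez. Stable matching with
evolving preferences. In \emph{Proc.\ APPROX/RANDOM}, LIPIcs 60, 36:1--36:13,
2016. arXiv:1509.01988.

\bibitem{Knu97} D.~E. Knuth. \emph{Stable Marriage and Its Relation to Other
Combinatorial Problems}. American Mathematical Society, 1997.

\bibitem{MV18} T.~Mai and V.~V. Vazirani. Finding stable matchings that are
robust to errors in the input. In \emph{Proc.\ ESA}, 2018. arXiv:1804.00553.

\bibitem{Pit89} B.~Pittel. The average number of stable matchings. \emph{SIAM
Journal on Discrete Mathematics}, 2(4):530--549, 1989.

\bibitem{Pit92} B.~Pittel. On likely solutions of a stable marriage problem.
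\emph{Annals of Applied Probability}, 2(2):358--401, 1992.

\bibitem{Wil04} D.~B. Wilson. Mixing times of lozenge tiling and card shuffling
Markov chains. \emph{Annals of Applied Probability}, 14(1):274--325, 2004.

\end{thebibliography}

\end{document}
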